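\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\htop}{h_{\operatorname{top}}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Entropy collapse for Reeb flows without open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abbondandolo, Alves, Sa\u glam and Schlenk used Giroux's open books and an induction on the dimension to show that the volume-normalized topological entropy of Reeb flows has infimum zero on every closed contact manifold. We give a short direct proof, which needs from contact topology only the theorems of Darboux and Gray.
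\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
This note contains a new proof of the following theorem of Abbondandolo, Alves, Sa\u glam and Schlenk \cite[Theorems 1.1 and 6.1]{AASS}.

\begin{theorem}\label{t:main}
Given a closed co-orientable contact manifold $(M,\xi)$ and $\varepsilon>0$, one can write $\xi$ as the kernel of a contact form $\alpha$ such that
\[
\vol_\alpha(M)=1,\qquad \htop(\alpha)<\varepsilon,\qquad \Gamma(\alpha)<\varepsilon .
\]
\end{theorem}

Here $\dim M=2n+1$, and $\vol_\alpha$ is the measure given by $\alpha\wedge(d\alpha)^n$. (The volume in \cite{AASS} carries a dimensional constant, which does not affect the statement.) We write $\htop(\alpha)$ for the topological entropy of the Reeb flow $\phi_\alpha^t$, and
\[
\Gamma(\alpha):=\lim_{t\to\infty}\frac1t\log\max\bigl\{\|d\phi_\alpha^t\|_\infty,\|d\phi_\alpha^{-t}\|_\infty\bigr\}
\]
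for its norm growth. Since $\htop(\alpha)\le(2n+1)\,\Gamma(\alpha)$ by \cite[Corollary 3.2.10]{KH}, it is enough to make $\Gamma$ small. For $n=0$ the flow is a rotation of circles and $\Gamma=0$. For $n\ge1$ we prove the following.

\begin{prop}\label{p:main}
Let $\alpha$ be a contact form on a closed manifold $M$ of dimension $2n+1\ge3$. There is a constant $C$ such that for every small $\delta>0$ the form $\alpha$ can be deformed through contact forms to a form $\beta$ with
\[
\vol_\beta(M)\le C\delta\qquad\text{and}\qquad\Gamma(\beta)\le C\log^2\delta .
\]
\end{prop}

Theorem~\ref{t:main} follows at once. By Gray's theorem \cite[Theorem 2.2.2]{Gei}, contact structures on a closed manifold that are joined by a smooth path of contact structures are diffeomorphic, so we may assume that $\ker\beta=\ker\alpha=\xi$. Multiplying a contact form by $c>0$ multiplies its volume by $c^{n+1}$ and divides $\Gamma$ by $c$. The multiple of $\beta$ of volume one therefore has norm growth $O(\delta^{1/(n+1)}\log^2\delta)$, which tends to zero with $\delta$.

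\subsection{The idea of the proof}
Cut the flow by finitely many transverse cubes. The contact volume is then the integral of the return time. A radial Hamiltonian on a small ball shortens the return time to about $\delta$ on most of this ball, at the price of a strong twist along its boundary. Doing this on balls that almost fill the cubes makes the volume $O(\delta)$. But most orbits now return about $1/\delta$ times per unit of time, so any hyperbolicity of the return map is greatly amplified.

We therefore first round the return map to a lattice, so that it carries the balls to one another by \emph{translations}. As long as an orbit travels quickly from ball to ball, the twists then commute, and the derivative grows only linearly in the number of returns. Any other return may have a large derivative, but it takes a definite amount of time, and only the logarithm of its derivative enters $\Gamma$. A power of $\delta$ is gained in the volume, and only a power of $|\log\delta|$ is lost in $\Gamma$.

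\subsection{Relations to earlier work}
The proof in \cite{AASS}, the only earlier one known to us, starts from Giroux's theorem that every closed contact manifold has a supporting open book \cite{Gir02}. In dimension at least five this is a deep result, which rests on Donaldson's approximately holomorphic sections or on convex hypersurface theory, see \cite{BHH}. One then shrinks the pages, treats the binding by induction on the dimension, and identifies the resulting contact structure by means of ideal Liouville domains \cite{Gir20}. None of these steps is needed here. The second main result of \cite{AASS}, a lower entropy bound for Finsler metrics, is independent of Theorem~\ref{t:main} and is not discussed in this note.

Several of our ingredients are borrowed. Removing contact volume by radial Hamiltonians on a packing by balls is the mechanism of the plug of Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite{ABHS1,ABHS2}, which Sa\u glam extended to all dimensions \cite{Sag}. In these works on the systolic ratio, the plug is placed in a region where the flow is periodic. On a general contact manifold such a region is produced by an open book; for Bott-integrable flows, Geiges, Hedicke and Sa\u glam \cite{GHS} obtain it by a rational piecewise linear approximation. Approximating a conservative map by a permutation of cubes goes back to Lax \cite{Lax}, and rearranging small sets by Hamiltonian diffeomorphisms to Katok \cite{Kat}. Rounding shears to a lattice is a device from numerical dynamics, see Rannou \cite{Ran} and Earn--Tremaine \cite{ET}. Systems of local sections are used as in Bowen--Walters \cite{BW}. What we add is a smooth rounding with polynomially bounded derivative (Lemma~\ref{l:round}), and the observation that after this rounding the volume can be removed from an arbitrary Reeb flow at logarithmic cost.

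\section{Local constructions}\label{s:local}

We write points of $\R^{2n}=\C^n$ as $p=(x,y)=x+iy$, set $\omega=\sum dx_j\wedge dy_j$, and define Hamiltonian vector fields by $\iota_{X_H}\omega=dH$. Cubes and balls are closed. For a cube $Q$, we denote by $\mu Q$ the concentric cube whose side is $\mu$ times as long. The parameter $\delta>0$ is always assumed to be sufficiently small, and the constants in $O(\cdot)$ never depend on it.

\subsection{Hamiltonians in a flow box}
Let $U\subset\R^{2n}$ be a cube or a ball, let $\lambda$ be a primitive of $\omega$ on $U$, and define $Z$ by $\iota_Z\omega=\lambda$. Let $I$ be a compact interval with coordinate $z$.

\begin{lem}\label{l:box}
Let $H(p,z)=H_z(p)$ be a smooth function supported in the interior of $U\times I$, and assume that its \emph{weight}
\[
w:=1+H-dH_z(Z)
\]
is positive. Then $\lambda+(1+\sigma H)\,dz$ is a contact form for every $\sigma\in[0,1]$. The form $\beta=\lambda+(1+H)\,dz$ and its Reeb vector field $R_\beta$ satisfy
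\[
\beta\wedge(d\beta)^n=w\,dz\wedge\omega^n,\qquad R_\beta=\frac{\partial_z+X_{H_z}}{w}.
\]
\end{lem}

\begin{proof}
The vector field $Y=\partial_z+X_{H_z}$ lies in the kernel of $d\beta=\omega+dH_z\wedge dz$, and $\beta(Y)=1+H+\omega(Z,X_{H_z})=w$. Hence $\iota_Y(\beta\wedge(d\beta)^n)$ restricts to $w\,\omega^n$ on each slice $U\times\{z\}$, and both formulas follow. The weight of $\sigma H$ is $1-\sigma+\sigma w>0$.
\end{proof}

We call the passage from $\lambda+dz$ to $\beta$ \emph{inserting} $H$. The new Reeb orbits cross the box along the Hamiltonian isotopy of $H$, and $z$ increases along them with speed $1/w$.

\subsection{Twists and packings}
Choose a smooth function $k\colon[0,1]\to[0,1-\delta]$ that equals $1-\delta$ on $[0,1-\delta]$, vanishes near $1$, and satisfies $|k'|\le2/\delta$. The function
\[
h(u):=u\int_u^1\frac{k(v)}{v^2}\,dv
\]
is affine on $(0,1-\delta]$, hence smooth on $[0,1]$. It vanishes near $1$, and
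\begin{equation}\label{e:h}
h-uh'=k,\qquad h''=-k'/u=O(1/\delta).
\end{equation}
On a ball $B$ with centre $b$ and radius $s$ put $u_B(p)=|p-b|^2/s^2$. The time-$a$ map of the Hamiltonian $-h\circ u_B$ is the \emph{twist}
\[
\theta_B^a(p)=b+\exp\bigl(2ia\,h'(u_B(p))/s^2\bigr)\,(p-b).
\]
Differentiating and using \eqref{e:h}, we get
\begin{equation}\label{e:twist}
\|d\theta_B^a\|_\infty\le1+O\Bigl(\frac{a}{\delta s^2}\Bigr)\qquad\text{for all }a\ge0 .
\end{equation}

\begin{lem}\label{l:pack}
The unit cube in $\R^{2n}$ contains finitely many disjoint balls of radius at least $\exp(-O(\log^2\delta))$ whose total volume is $1-O(\delta)$.
\end{lem}

\begin{proof}
Take the concentric ball whose diameter is half the side. It fills a proportion $\gamma=\gamma(n)>0$ of the cube. Cut each side into $\lceil1/\delta\rceil$ equal parts, and repeat the construction in every subcube that is disjoint from the ball. The subcubes meeting the boundary sphere are abandoned; they fill a proportion $O(\delta)$. After $j$ rounds the uncovered volume is at most $(1-\gamma)^j+O(\delta)\sum_{i\ge0}(1-\gamma)^i$, which is $O(\delta)$ for some $j=O(|\log\delta|)$. All radii are at least $\frac14\lceil1/\delta\rceil^{-j}$.
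\end{proof}

\subsection{Rounding a symplectic map to a lattice}
A \emph{shear} is the time-one map of a Hamiltonian $V$ that is a polynomial of degree at most two in $x$ alone or in $y$ alone. In the first case it is the map $(x,y)\mapsto(x,y-\nabla V(x))$. The \emph{size} of the shear is the norm of the Hessian of $V$.

\begin{lem}\label{l:shears}
For every $C_0$ there is an $m$ such that each affine symplectic map of $\R^{2n}$ whose linear part has norm at most $C_0$ is a product of $m$ shears of size at most $m$.
\end{lem}

\begin{proof}
A translation is a product of two shears of size zero, so we only need to consider linear maps. The linear shears generate $\Sp(2n,\R)$, because this group is connected and its Lie algebra is generated, under the Poisson bracket, by the quadratic forms in $x$ and those in $y$. The compact sets $A_m$ of products of $m$ linear shears of size at most $m$ thus form an increasing exhaustion of $\Sp(2n,\R)$. By Baire's theorem one of them has an interior point. Finitely many translates of this set cover the compact set of symplectic matrices of norm at most $C_0$, and $A_mA_{m'}\subset A_{m+m'}$.
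\end{proof}

Set $r:=\delta^6$. A \emph{core} is a cube of the form $(1-\delta)c$, where $c$ is a cube of the grid $r\Z^{2n}$. A \emph{lattice translation} is a translation by a vector in $r\Z^{2n}$. Lattice translations permute the cores.

\begin{lem}\label{l:round}
Let $Q$ be a cube of side $\delta^3$, and let $P\colon2Q\to\R^{2n}$ be a smooth symplectic map whose first and second derivatives are bounded by $C_0$. Then there is a Hamiltonian $K$, supported in the interior of $Q\times[0,1]$ and with time-one map $g$, such that
\begin{enumerate}
\item[(i)] $|K_t|+|dK_t|=O(\delta^5)$;
\item[(ii)] $\|dg\|_\infty\le\delta^{-O(1)}$;
\item[(iii)] on each core contained in $(1-2\delta)Q$, the map $P\circ g$ is a lattice translation.
\end{enumerate}
The implied constants and the required smallness of $\delta$ depend only on $n$ and $C_0$.
\end{lem}

\begin{proof}
Let $L$ be the affine map tangent to $P$ at the centre of $Q$. We first correct $P$ to $L$, and then round the shears that make up $L$.

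Choose a function $\chi$ supported in the interior of $Q$ and equal to $1$ on $(1-\delta)Q$, with $d^j\chi=O(\delta^{-4j})$ for $j=0,1,2$. If a Hamiltonian $F_t$, $t\in[0,1]$, on $Q$ satisfies
\begin{equation}\label{e:small}
F_t=O(\delta^9),\qquad dF_t=O(\delta^5),
\end{equation}
then so does $\chi F_t$, whose flow therefore moves points by $O(\delta^5)$. The distance from $(1-2\delta)Q$ to the complement of $(1-\delta)Q$ is $\delta^4/2$. Hence a point of $(1-2\delta)Q$ that is moved by a bounded number of such flows, or by their inverses, stays in the region where $\chi=1$.

\smallskip\noindent
\emph{The nonlinear part.}
We apply the Alexander trick to $\psi:=L^{-1}\circ P$. Taking for the moment the centre of $Q$ as origin, we have $\psi(0)=0$, $d\psi(0)=\id$ and $d^2\psi=O(1)$. The symplectic maps $\psi_t(p):=\psi(tp)/t$ form a smooth path from $\psi_0=\id$ to $\psi_1=\psi$, and on $2Q$
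\[
\partial_t\psi_t(p)=\int_0^1\sigma\,d^2\psi(\sigma tp)[p,p]\,d\sigma=O(\delta^6),\qquad
\partial_t\,d\psi_t(p)=d^2\psi(tp)[p,\cdot\,]=O(\delta^3).
\]
So each $\psi_t$ is an embedding whose image contains $Q$. On $Q$ the vector field $(\partial_t\psi_t)\circ\psi_t^{-1}$ has a Hamiltonian $F_t$ with $F_t(0)=0$, and $d^jF_t=O(\delta^{9-3j})$ for $j=0,1,2$. Thus \eqref{e:small} holds, and $d^2(\chi F_t)=O(\delta)$. By Gronwall's inequality, the time-one map $\hat\psi$ of $\chi F$ and its inverse have derivatives of norm $O(1)$.

\smallskip\noindent
\emph{Rounding one shear.}
Let $S$ be a shear of size $O(1)$, say with Hamiltonian $V(x)$. For each cube $c$ of the grid $r\Z^n$ in $x$-space choose an affine function $\ell_c$ with gradient in $r\Z^n$ such that $\ell_c=V$ and $|\nabla\ell_c-\nabla V|\le\sqrt n\,r$ at the centre of $c$. Choose also $\chi_c$ supported in the interior of $c$ and equal to $1$ near $(1-\delta)c$, with $d^j\chi_c=O((\delta r)^{-j})$ for $j=0,1,2$. On $c$ we have $d^j(\ell_c-V)=O(r^{2-j})$. Therefore the function $W(x):=\sum_c\chi_c\,(\ell_c-V)$ satisfies
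\begin{equation}\label{e:W}
W=O(\delta^{12}),\qquad dW=O(\delta^5),\qquad d^2W=O(\delta^{-2}).
\end{equation}
Let $E$ be the time-one map of $W$. Then $S\circ E$ is the time-one map of $V+W$, and $V+W=\ell_c$ near $(1-\delta)c$. Hence $S\circ E$ is a lattice translation on every core.

\smallskip\noindent
\emph{Rounding $L$.}
Write $L=S_1\cdots S_m$ as in Lemma~\ref{l:shears}, and let $W_j$ and $E_j$ be associated with $S_j$ as above. Since lattice translations permute the cores, the map
\[
\Phi:=S_1E_1\,S_2E_2\cdots S_mE_m
\]
is a lattice translation on every core. With $L_j:=S_{j+1}\cdots S_m$ and $L_m:=\id$ we have
\[
L^{-1}\Phi=(L_1^{-1}E_1L_1)\cdots(L_m^{-1}E_mL_m).
\]
The $j$th factor is the time-one map of $W_j\circ L_j$. This Hamiltonian satisfies \eqref{e:small}, by \eqref{e:W} and because $dL_j^{\pm1}=O(1)$. Let $g_j$ be the time-one map of $\chi\cdot(W_j\circ L_j)$.

To estimate $dg_j$, use $L_j$ as a coordinate system and assume, by symmetry, that $W_j$ depends on $x$. The Hamiltonian becomes $G=(\chi\circ L_j^{-1})(x,y)\,W_j(x)$, and \eqref{e:W} gives
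\[
G_{xx}=O(\delta^{-2}),\qquad G_{xy}=O(\delta),\qquad G_{yy}=O(\delta^4).
\]
So $X_G=(G_y,-G_x)$ has Lipschitz constant $O(1)$ for the norm $|x|+\delta^2|y|$. Gronwall's inequality in this norm yields $dg_j=O(\delta^{-2})$ in the Euclidean norm.

Finally set $g:=\hat\psi^{-1}g_1\cdots g_m$, and let $K$ generate the concatenation of these $m+1$ isotopies, reparametrized so as to be stationary near their endpoints. Then (i) and (ii) hold. For points of $(1-2\delta)Q$ the cut-off has no effect, so there
\[
Pg=L\psi g=L\hat\psi g=Lg_1\cdots g_m=\Phi .
\]
This proves (iii).
\end{proof}

\section{Proof of entropy collapse}\label{s:proof}

We now prove Proposition~\ref{p:main}. In Step 1 we almost fill $M$ by thin flow boxes. In Step 2 we insert the rounding Hamiltonian at the top of each box and twists below it. Steps 3 and 4 estimate the volume and the norm growth. We abbreviate $\phi^t=\phi_\alpha^t$. Implied constants may depend on $\alpha$ and on the section $\Sigma$ chosen below, and on nothing else.

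\medskip\noindent
{\bf Step 1: Flow boxes.}
Call a cube of $\R^{2n}$ embedded in $M$ a \emph{local section} if $d\alpha$ restricts to $\omega$ on it. A local section is transverse to the flow, and its subcubes and its images under $\phi^t$ are again local sections. By Darboux's theorem \cite[Theorem 2.5.1]{Gei}, $\alpha=dz+\sum x_j\,dy_j$ in suitable coordinates near any point. By compactness there are thus local sections $D_1,\dots,D_N$ with $M=\bigcup_i\phi^{(-1,1)}(D_i)$.

We make them disjoint one at a time. Suppose that $D_1,\dots,D_{i-1}$ have been replaced by a finite disjoint union $\Sigma'$ of local sections. Choose $\eta\in(0,1)$ such that $(p,t)\mapsto\phi^t(p)$ is injective on $D_i\times[0,\eta]$. A compact orbit segment meets $\Sigma'$ only finitely often. So every point of $D_i$ has a neighbourhood that $\phi^t$ maps off $\Sigma'$ for all $t$ in some open subinterval of $[0,\eta]$. Hence we can cut $D_i$ into small cubes and push these off $\Sigma'$ by pairwise different times in $[0,\eta]$.

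The result is a finite disjoint union $\Sigma$ of local sections with $M=\phi^{(-2,2)}(\Sigma)$. It does not depend on $\delta$. We regard $\Sigma$ also as a disjoint union of cubes in $\R^{2n}$, and put $\lambda:=\alpha|_\Sigma$. The first return time $\tau$ to $\Sigma$ satisfies $\tau_0\le\tau\le4$ for some $\tau_0>0$. Let $P(p):=\phi^{\tau(p)}(p)$ be the first return map. The map $(p,z)\mapsto\phi^z(p)$ is a bijection from $\{p\in\Sigma,\ 0\le z<\tau(p)\}$ onto $M$, and $\alpha=\lambda+dz$ in these coordinates.

A cube $Q$ of the grid $\delta^3\Z^{2n}$ is \emph{regular} if $2Q\subset\Sigma$ and $\phi^{[0,4]}(2Q)$ does not meet $\partial\Sigma$. For such a cube the implicit function theorem shows that $\tau$ and $P$ are smooth on $2Q$. Their first and second derivatives are $O(1)$, since only finitely many local sections and only times up to $4$ are involved. Moreover $P^*\lambda=\lambda+d\tau$, so $P$ is symplectic on $2Q$. With $\tau_Q:=\min_Q\tau$, the \emph{boxes}
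\[
Q\times[0,\tau_Q],\qquad Q\text{ regular},
\]
have disjoint interiors, and these interiors do not meet $\Sigma$.

\emph{The boxes fill $M$ up to $\alpha$-volume $O(\delta^3)$.} Indeed, $\tau-\tau_Q=O(\delta^3)$ on a regular cube. If $p\in\Sigma$ lies in a cube that is not regular, then $p$ is $O(\delta^3)$-close to a point whose orbit meets $\partial\Sigma$ at a time in $[0,4]$. So $\phi^{[0,4]}(p)$ lies in an $O(\delta^3)$-neighbourhood of $\phi^{[-4,4]}(\partial\Sigma)$. The latter set is a finite union of smooth images of $2n$-dimensional cubes, and hence this neighbourhood has volume $O(\delta^3)$.

\medskip\noindent
{\bf Step 2: The contact form $\beta$.}
Pack one core by a scaled copy of the balls from Lemma~\ref{l:pack}, and let $\cB$ be the family of all lattice translates of these balls. The balls in $\cB$ are disjoint, and their radii are at least $\exp(-O(\log^2\delta))$. A ball in $\cB$ is \emph{active} if its core is contained in $(1-2\delta)Q$ for a regular cube $Q$. The active balls fill a proportion $1-O(\delta)$ of each regular cube. We make two kinds of insertions in each box $Q\times[0,\tau_Q]$.

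\smallskip
(a) Let $K$ and $g=g_Q$ be given by Lemma~\ref{l:round} for $P|_{2Q}$. In the top slab $Q\times[\tau_Q-\delta,\tau_Q]$ insert
\[
H(p,z):=\delta^{-1}K\bigl(p,(z-\tau_Q+\delta)/\delta\bigr).
\]
The vector field $Z$ of $\lambda$ is bounded on $\Sigma$, so by Lemma~\ref{l:round}(i) the weight is $1+O(\delta^4)\in[\frac12,2]$. Crossing the slab applies the map $g_Q$ and takes time at least $\delta/2$.

\smallskip
(b) Let $B\subset Q$ be an active ball with centre $b$. Let $\lambda_B$ be the primitive of $\omega$ whose vector field is $Z=\frac12(p-b)$, so that $du_B(Z)=u_B$. On $B$ write $\lambda=\lambda_B+df$ with $f(b)=0$; then $f=O(r)$. With the new coordinate $\zeta:=z+f(p)$ we have $\alpha=\lambda_B+d\zeta$ over $B$. Choose $\kappa\colon\R\to[0,1]$ smooth, supported in $(\delta,\tau_Q-2\delta)$ and equal to $1$ on $[2\delta,\tau_Q-3\delta]$. In the coordinates $(p,\zeta)$ insert
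\[
H(p,\zeta):=-\kappa(\zeta)\,h(u_B(p)).
\]
As $f=O(r)$, the support lies in the interior of the box and below the slab. By \eqref{e:h} the weight is
\[
w=1-\kappa(\zeta)\,k(u_B(p))\in[\delta,1].
\]
Crossing this region applies the twist $\theta_B^{a}$ with $a=\int\kappa\le4$.

\smallskip
All these insertions have disjoint supports. By Lemma~\ref{l:box} they define a contact form $\beta$ on $M$, equal to $\alpha$ near $\Sigma$, such that $(1-\sigma)\alpha+\sigma\beta$ is a contact form for all $\sigma\in[0,1]$.

\medskip\noindent
{\bf Step 3: Estimating the volume.}
Setting $w=1$ away from the insertions, we have $\beta\wedge(d\beta)^n=w\,\alpha\wedge(d\alpha)^n$ with $w\le2$. Let $A$ be the union, over all active balls $B\subset Q$, of the sets
\[
\{u_B\le1-\delta,\ \ 2\delta\le\zeta\le\tau_Q-3\delta\}.
\]
On $A$ the weight equals $\delta$. Since $A$ fills a proportion $1-O(\delta)$ of each box, Step 1 gives $\vol_\alpha(M\setminus A)=O(\delta)$. Hence
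\[
\vol_\beta(M)\le\delta\,\vol_\alpha(M)+2\vol_\alpha(M\setminus A)=O(\delta).
\]

\medskip\noindent
{\bf Step 4: Estimating the norm growth.}
Every Reeb orbit of $\beta$ meets $\Sigma$ at bounded time intervals. A \emph{passage} is the piece of an orbit between two consecutive visits to $\Sigma$. It is \emph{fast} if it starts in an active ball, and \emph{slow} otherwise. Along $\Sigma$ we identify $TM/\R R_\beta$ with $T\Sigma=\Sigma\times\R^{2n}$. The linearized flow along a passage, or along several consecutive passages, then gives a linear symplectic map of $\R^{2n}$, which we call its \emph{derivative}.

A slow passage meets no insertion of type (b), so $w\ge\frac12$ along it and it lasts at least $\tau_0/2$. If it starts in the interior of a regular cube $Q$, its derivative is that of $P\circ g_Q$. Otherwise it meets no insertion at all, and its derivative comes from $\phi^t$ with $t\le4$. In both cases the norm of the derivative is at most $\delta^{-O(1)}$, by Lemma~\ref{l:round}(ii).

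A fast passage crosses a slab, so it lasts at least $\delta/2$. On an active ball $B\subset Q$ the return map of $\beta$ is $P\circ g_Q\circ\theta_B^a$. By Lemma~\ref{l:round}(iii) this is the twist $\theta_B^a$ followed by a lattice translation, so it maps $B$ onto a ball $B'\in\cB$. If the next passage is fast as well, then the active ball in which it starts must be $B'$, because the balls in $\cB$ are disjoint. The translation conjugates the twists of $B'$ to those of $B$. By induction, a run of $j$ consecutive fast passages starting in $B$ is described by a single twist $\theta_B^{a'}$ with $a'\le4j$, followed by a translation. By \eqref{e:twist}, the norm of its derivative is at most $1+O(j/(\delta s^2))$, where $s\ge\exp(-O(\log^2\delta))$ is the radius of $B$.

There is thus a number $\Lambda\ge1$ with $\log\Lambda=O(\log^2\delta)$ such that the norm of the derivative is at most
\[
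\Lambda\ \text{ for a slow passage},\qquad
\Lambda(1+j\delta)\le\Lambda e^{j\delta}\ \text{ for a run of $j$ fast passages}.
\]
Consider an orbit segment from $\Sigma$ to $\Sigma$ of duration at most $t$. It consists of $N_s\le2t/\tau_0$ slow passages and $N_f\le2t/\delta$ fast ones, and the latter form at most $N_s+1$ maximal runs. The norm of its derivative is therefore at most
\begin{equation}\label{e:growth}
\Lambda^{2N_s+1}e^{N_f\delta}\le\Lambda^{4t/\tau_0+1}e^{2t}.
\end{equation}
A symplectic matrix and its inverse have the same norm, so \eqref{e:growth} also bounds the inverse.

An arbitrary orbit segment of duration $t$ differs from one as above by at most two pieces of bounded duration. The linearized flow fixes $R_\beta$ and preserves $\ker\beta\cong TM/\R R_\beta$. Hence $\|d\phi_\beta^{\pm t}\|_\infty$ is bounded by the right-hand side of \eqref{e:growth} times a constant which depends on $\beta$ but not on $t$. We conclude that
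\[
\Gamma(\beta)\le\frac4{\tau_0}\log\Lambda+2=O(\log^2\delta).
\]
Together with Steps 2 and 3 this proves Proposition~\ref{p:main}, and with it Theorem~\ref{t:main}. \qed

\begin{thebibliography}{99}

\bibitem{AASS}
A.~Abbondandolo, M.~R.~R.~Alves, M.~Sa\u glam and F.~Schlenk,
\emph{Entropy collapse versus entropy rigidity for Reeb and Finsler flows},
arXiv:2103.01144.

\bibitem{ABHS1}
A.~Abbondandolo, B.~Bramham, U.~L.~Hryniewicz and P.~A.~S.~Salom\~ao,
\emph{Sharp systolic inequalities for Reeb flows on the three-sphere},
Invent. Math. 211 (2018), 687--778.

\bibitem{ABHS2}
A.~Abbondandolo, B.~Bramham, U.~L.~Hryniewicz and P.~A.~S.~Salom\~ao,
\emph{Contact forms with large systolic ratio in dimension three},
arXiv:1709.01621.

\bibitem{BW}
R.~Bowen and P.~Walters,
\emph{Expansive one-parameter flows},
J. Differential Equations 12 (1972), 180--193.

\bibitem{BHH}
J.~Breen, K.~Honda and Y.~Huang,
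\emph{The Giroux correspondence in arbitrary dimensions},
arXiv:2307.02317.

\bibitem{ET}
D.~J.~D.~Earn and S.~Tremaine,
\emph{Exact numerical studies of Hamiltonian maps: iterating without roundoff error},
Physica D 56 (1992), 1--22.

\bibitem{Gei}
H.~Geiges,
\emph{An Introduction to Contact Topology},
Cambridge University Press, 2008.

\bibitem{GHS}
H.~Geiges, J.~Hedicke and M.~Sa\u glam,
\emph{Bott-integrable contact forms with large systolic ratio},
arXiv:2604.19237.

\bibitem{Gir02}
E.~Giroux,
\emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures},
Proceedings of the ICM (Beijing, 2002), Vol.~II, 405--414.

\bibitem{Gir20}
E.~Giroux,
\emph{Ideal Liouville domains, a cool gadget},
J. Symplectic Geom. 18 (2020), 769--790.

\bibitem{Kat}
A.~Katok,
\emph{Ergodic perturbations of degenerate integrable Hamiltonian systems},
Math. USSR Izv. 7 (1973), 535--571.

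\bibitem{KH}
A.~Katok and B.~Hasselblatt,
\emph{Introduction to the Modern Theory of Dynamical Systems},
Cambridge University Press, 1995.

\bibitem{Lax}
P.~D.~Lax,
\emph{Approximation of measure preserving transformations},
Comm. Pure Appl. Math. 24 (1971), 133--135.

\bibitem{Ran}
F.~Rannou,
\emph{Numerical study of discrete plane area-preserving mappings},
Astron. Astrophys. 31 (1974), 289--301.

\bibitem{Sag}
M.~Sa\u glam,
\emph{Contact forms with large systolic ratio in arbitrary dimensions},
arXiv:1806.01967.

\end{thebibliography}

\end{document}
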